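\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{pf}[1][Proof]{\par\noindent{\it\bfseries #1.} }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\allowdisplaybreaks

\begin{document}
\title{\bf Global solvability and sharp smoothing for a nutrient-taxis model with nonlinear diffusion and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
$$u_t=\Delta u^m-\chi\nabla\cdot(u\nabla v)+\xi uv-\rho u,\qquad v_t=\Delta v-uv+\mu v(1-v)$$
with no-flux conditions in a smooth bounded domain of $\R^3$. For every $m>\frac13$, every finite measure $u_0\ge0$ and every bounded function $v_0\ge0$, we construct a global weak solution such that
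$$\|u(t)\|_{L^\infty}\le C\big(1+t^{-3/(3m-1)}\big)\qquad\text{for all }t>0.$$
Both the rate and the threshold $\frac13$ are optimal. No smallness is needed, and $\xi,\rho,\mu\ge0$ are arbitrary, so growth without degradation is included. For regular data the solution is uniformly bounded for every $m>0$. In higher dimensions the corresponding results hold for all $m\ge1$.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^N$, $N\ge3$, be a bounded domain with smooth boundary. This paper deals with the problem
\begin{equation}\label{P}\left\{\begin{aligned}
&u_t=\Delta u^m-\chi\nabla\cdot(u\nabla v)+\xi uv-\rho u &&\text{in }\Omega\times(0,\infty),\\
&v_t=\Delta v-uv+\mu v(1-v)&&\text{in }\Omega\times(0,\infty),\\
&(\nabla u^m-\chi u\nabla v)\cdot\nu=\partial_\nu v=0&&\text{on }\partial\Omega\times(0,\infty),\\
&u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,
\end{aligned}\right.\end{equation}
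where $m,\chi>0$ and $\xi,\rho,\mu\ge0$. Cells of density $u$ climb the gradient of a nutrient $v$ and consume it. They proliferate at rate $\xi v$ and die at rate $\rho$, while the nutrient regenerates logistically. The diffusion is slow if $m>1$ and fast if $m<1$.

Jin, Wang and Yin \cite{JWY} studied \eqref{P} for $N=3$ and $m>\frac{11}4-\sqrt3$, assuming $u_0\in L^\infty$, $\nabla u_0^m\in L^2$ and $v_0\in W^{2,\infty}$. They distinguished the cases
$$\text{(i) }\xi\mu=0,\qquad\text{(ii) }\xi\mu\rho>0,\qquad\text{(iii) }\xi\mu>0,\ \rho=0.$$
They obtained uniformly bounded weak solutions in cases (i) and (ii), and bounds on finite time intervals in case (iii).

Most related work concerns $\xi=\rho=\mu=0$, often with a fluid coupling. In three dimensions, Jin \cite{J} proved boundedness for all $m>1$, and Winkler \cite{W2} did so for diffusivities that are merely large enough at high densities. For $m=1$, the weak solutions of Tao and Winkler \cite{TW} have recently been superseded by the classical solutions of Shi, Wang and Yang \cite{S1,S2}. These exist in every dimension for smooth data and are bounded on finite time intervals. For fast diffusion, Zhang and Li \cite{ZL} found possibly unbounded weak solutions when $m\ge\frac23$. A radial parabolic-elliptic problem with prescribed boundary signal is treated in \cite{W3}. Measure data have been considered for $m=1$, in the plane by Wang, Winkler and Xiang \cite{WWX}, and in all dimensions by Heihoff \cite{He} under a smallness condition on $\chi\|v_0\|_{L^\infty}$.

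Our aim is to show that large solutions of \eqref{P} obey the same $L^1$--$L^\infty$ smoothing estimate as solutions of $u_t=\Delta u^m$ (see \cite{V}). We put
$$\gamma=m-1+\frac2N$$
and use two classes of data:
\begin{itemize}
\item[$(H_1)$] $u_0$ is a finite nonnegative Radon measure on $\overline\Omega$, and $0\le v_0\in L^\infty(\Omega)$;
\item[$(H_2)$] $0\le u_0\in L^\infty(\Omega)$, $u_0^m\in H^1(\Omega)$, $0\le v_0\in W^{2,\infty}(\Omega)$, and $\partial_\nu v_0=0$.
\end{itemize}
The main result is the following. We write $Q_1(t)=\Omega\times(t,t+1)$.

\begin{theorem}\label{T1}
Assume $(H_1)$. Let $N=3$ and $m>\frac13$, or $N\ge4$ and $m\ge1$. In each of the cases (i)--(iii), problem \eqref{P} has a global weak solution such that, for all $t>0$,
\begin{equation}\label{sm}
\|u(t)\|_{L^\infty}\le C(1+t^{-1/\gamma}),\qquad\|v(t)\|_{W^{1,\infty}}^2\le C(1+t^{-1}+t^{-1/\gamma}).
\end{equation}
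Moreover, for all $t_0>0$ and $p\in(1,\infty)$,
\begin{equation}\label{reg}
\sup_{t>t_0}\Big(\|\nabla u^m(t)\|_{L^2}+\|u^{\frac{m+1}2}\|_{W^{1,1}_2(Q_1(t))}+\|v\|_{W^{2,1}_p(Q_1(t))}\Big)\le C(t_0,p).
\end{equation}
The constants depend on the data only through upper bounds for $u_0(\overline\Omega)$ and $\|v_0\|_{L^\infty}$.
\end{theorem}

For regular data, the estimates of \cite{JWY} hold in three dimensions with no restriction on $m$ or on the reaction coefficients.

\begin{theorem}\label{T2}
Assume $(H_2)$. Let $N=3$ and $m>0$, or $N\ge4$ and $m\ge1$. In each of the cases (i)--(iii), problem \eqref{P} has a global weak solution with
$$\sup_{t>0}\big(\|u(t)\|_{L^\infty}+\|v(t)\|_{W^{1,\infty}}\big)<\infty,$$
and the supremum in \eqref{reg} is finite for $t_0=0$.
\end{theorem}

The rate for $u$ in \eqref{sm} and the threshold $m=\frac13$ cannot be improved.

\begin{theorem}\label{T3}
Let $\rho=0$ and $v_0=0$, and let $u_0$ be the Dirac mass at a point of $\Omega$. If $0<m\le\frac{N-2}N$, there is no weak solution in the sense of Definition \ref{D}. Under the assumptions of Theorem \ref{T1}, the solution given there satisfies $\|u(t)\|_{L^\infty}\ge ct^{-1/\gamma}$ for small $t$.
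\end{theorem}

Thus the range of $m$ is complete in three dimensions. For $N\ge4$ we do not settle the fast diffusion case. The restriction comes from Proposition \ref{L} below.

The proof examines the set where $u$ is comparable to its maximum $K$. For $m>1$, the nutrient is exponentially small on this set. For $m\le1$, a blow-up argument in the spirit of \cite{PQS} shows that $|\nabla v|^2/v=o(K)$. In both cases a suitable modification of $u$ is a subsolution there, and De Giorgi's iteration gives the sharp rate. The blow-up argument needs a Liouville theorem, which is proved in Section 3. Section 4 contains the a priori estimates and the construction of solutions, and Section 5 proves Theorem \ref{T3}.

\section{Preliminaries}
{\bf Notations.} We write $\|\cdot\|_p$ for the norm of $L^p$. For a positive function $v$ we always set
$$\ell=\ln v,\qquad w=|\nabla v|^2/v.$$
The Neumann heat semigroup of $\Omega$ is $e^{t\Delta}$. For $t\le1$ its kernel is at most $Ct^{-N/2}e^{-|x-y|^2/(Ct)}$, and $\|D^ke^{t\Delta}g\|_\infty\le Ct^{-k/2}\|g\|_\infty$ for $k\le3$. By \cite[Lemma 4.2]{MS}, there is $\kappa_\Omega\ge0$ such that $\partial_\nu|\nabla g|^2\le2\kappa_\Omega|\nabla g|^2$ on $\partial\Omega$ whenever $g\in C^2(\overline\Omega)$ and $\partial_\nu g=0$. We fix a smooth function $\vartheta\ge0$ on $\overline\Omega$ with $\partial_\nu\vartheta\le-2\kappa_\Omega$.

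\begin{definition}\label{D}
A pair of nonnegative functions $u,v\in L^\infty_{loc}(\overline\Omega\times(0,\infty))$ with $u^m,v\in L^2_{loc}((0,\infty);H^1(\Omega))$ is a global weak solution of \eqref{P} if
\begin{align*}
\iint\big(-u\varphi_t+(\nabla u^m-\chi u\nabla v)\cdot\nabla\varphi\big)&=\iint(\xi v-\rho)u\varphi,\\
\iint(-v\varphi_t+\nabla v\cdot\nabla\varphi)&=\iint(\mu(1-v)-u)v\varphi
\end{align*}
for all $\varphi\in C_c^\infty(\overline\Omega\times(0,\infty))$, and if, as $t\to0$, $u(t)\to u_0$ weakly as measures on $\overline\Omega$ and $v(t)\to v_0$ in $L^1(\Omega)$.
\end{definition}

Besides standard linear parabolic theory, we use two known results.

\begin{lemma}[DiPerna--Lions \cite{DL}]\label{ren}
Let $y\in L^\infty_{loc}$, $g\in L^1_{loc}$ and $B\in L^1_{t,loc}W^{1,1}_{x,loc}$ satisfy $y_t+\nabla\cdot(yB)=g$. Then, for $\beta\in C^1(\R)$,
$$\beta(y)_t+\nabla\cdot(\beta(y)B)+(y\beta'(y)-\beta(y))\nabla\cdot B=\beta'(y)g.$$
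\end{lemma}
By approximation this also holds for $\beta(y)=y_+$ with $\beta'=1_{\{y>0\}}$, and for $\beta(y)=y\ln y$ if $y\ge0$ and $g=0$.

\begin{lemma}[Porzio--Vespri \cite{PV}]\label{hol}
Let $1<m\le2$, and let $0\le U\le3$ be a weak solution of
$$U_t=\nabla\cdot(U^{m-1}\mathcal A\nabla U-H)+g\quad\text{in }B_1\times(-1,0],$$
where $\mathcal A$ is measurable, bounded and uniformly elliptic, $|H|\le C_0U$ and $|g|\le C_0$. Then $U$ is H\"older continuous in $B_{1/2}\times(-\frac12,0]$, with constants depending only on $N$, $m$, $C_0$ and the bounds for $\mathcal A$.
\end{lemma}
A volume-preserving flattening and an even reflection extend this estimate to no-flux boundaries, uniformly for the dilated domains $\Omega/r$, $r\le1$.

\begin{lemma}\label{id}
Let $v,\tilde v$ be smooth and positive, with $v_t-\Delta v=-Fv$ and $\tilde v_t=\Delta\tilde v$. Put $B=\nabla\ln\tilde v$ and $q=\nabla\ell-B$. Then
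$$(\partial_t-\Delta)(v|q|^2)=-2v|\nabla q|^2+4v\,q\cdot(q\cdot\nabla)B-2vq\cdot\nabla F-Fv|q|^2.$$
In particular, taking $\tilde v=1$,
\begin{equation}\label{weq}
w_t-\Delta w=-2v|D^2\ell|^2-2\nabla v\cdot\nabla F-Fw.
\end{equation}
\end{lemma}
\begin{pf}
Subtracting the equations for $\ell$ and $\ln\tilde v$ and differentiating gives $q_t=\Delta q+2(\nabla\ell\cdot\nabla)q+2(q\cdot\nabla)B-\nabla F$. Now use the product rule.
\end{pf}
We shall also need the elementary identities
\begin{equation}\label{el}
\Delta v=v\Delta\ell+w,\qquad\nabla w=w\nabla\ell+2vD^2\ell\,\nabla\ell.
\end{equation}
The next lemma is a variant of Hamilton's gradient estimate \cite{Ha}.

\begin{lemma}\label{heat}
If $0\le g\le1$, $0<t\le1$ and $v=e^{t\Delta}g$, then $|\nabla v|^2\le Ct^{-1}v^{7/4}$ and $|D^2v|\le Ct^{-1}v^{1/3}$.
\end{lemma}
\begin{pf}
We may assume that $g$ is smooth and positive with $\partial_\nu g=0$. Let $\mathcal L=\partial_t-\Delta+2\nabla\vartheta\cdot\nabla$ and $E=e^\vartheta w$. Then $\partial_\nu E\le0$, and \eqref{weq} gives $\mathcal LE\le(|\nabla\vartheta|^2-\Delta\vartheta)E\le CE$. Also
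$$\mathcal Lv^{3/4}=v^{-1/4}\big(\tfrac3{16}w+\tfrac32\nabla\vartheta\cdot\nabla v\big)\ge\tfrac18w-Cv^{3/4}.$$
For large $C_1,C_2$, the maximum principle gives $te^{-C_1t}E\le C_2e^{C_1t}v^{3/4}$. This is the first estimate.

It follows that $|\nabla v^{1/8}|\le Ct^{-1/2}$. Hence $v\le Cv(x)$ on $\Omega\cap B_r(x)$ for $r=t^{1/2}v(x)^{1/3}$. The second estimate follows from the interpolation inequality $|D^2v(x)|\le Cr^{-1}\sup|\nabla v|+Cr\sup|D^3v|$ on this set.
\end{pf}

\begin{lemma}\label{DG}
Let $d,\tau>0$ and $d\tau\le1$. On $\Omega\times[t_0-\tau,t_0]$, let $W\le C_0$ be continuous, and let $c_0\le\omega\le C_0$ where $W>\frac12$. Suppose that, for all $k\in[\frac12,1]$,
\begin{equation}\label{en}
\frac d{dt}\io\omega(W-k)_+^2+c_0d\io|\nabla(W-k)_+|^2\le\frac{C_0}\tau\,|\{W(t)>k\}|.
\end{equation}
There is $c_1=c_1(c_0,C_0,\Omega)>0$ such that $W(t_0)\le\frac34$ provided that
$$\int_{t_0-\tau}^{t_0}|\{W(t)>\tfrac12\}|\,dt\le c_1\tau(d\tau)^{N/2}.$$
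\end{lemma}
\begin{pf}
After rescaling time, $d=1$. Let $k_j=\frac34-2^{-j-2}$, and let $Y_j$ be the measure of $\{W>k_j,\ t>t_0-\frac\tau2(1+2^{-j})\}$. A time cutoff in \eqref{en} and the parabolic Sobolev inequality give $Y_{j+1}\le C^{j+1}(Y_j/\tau)^{1+2/N}$. Thus $Y_j\to0$ if $Y_0\le c_1\tau^{1+N/2}$.
\end{pf}

\section{A Liouville Theorem for the Rescaled System}
This section is devoted to the system
\begin{equation}\label{A}
u_t+\nabla\cdot(u\nabla v)=d\Delta u,\qquad v_t=\Delta v-uv\qquad\text{in }\R^N\times(-\infty,0].
\end{equation}

\begin{proposition}\label{L}
Let $d=1$ and $N\ge3$, or $d=0$ and $N=3$. Every bounded nonnegative distributional solution of \eqref{A} satisfies $\nabla v\equiv0$.
\end{proposition}

Let $V=\sup v$. We may assume $V>0$. Then $v>0$ by comparison with the heat equation, $v\in W^{2,1}_{p,loc}$ for all $p<\infty$, and $\nabla v$ is continuous. If $d=1$, also $u\in W^{2,1}_{p,loc}$.

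The pair $(u_R,v_R)=(R^2u,v)(Rx,R^2t)$ again solves \eqref{A}. We work with this pair and usually omit the index $R$. In this section $o(1)$ refers to $R\to\infty$, and $C$ is independent of $R$. Let $\Gamma$ be the heat kernel of $\R^N$, and put
$$f=uv,\qquad\hat v=V-v,\qquad\text{so that}\quad\hat v_t-\Delta\hat v=f.$$

\begin{lemma}\label{bd}
On bounded subsets of $\{t\le0\}$, we have $\hat v\to0$ and $\nabla v\to0$ in $L^1$, $u\to0$ in measure, and $f$ is bounded in $L^1$. On compact subsets of $\{t<0\}$, we have $f\to0$ in $L^1$ and $\nabla v\to0$ in $L^2$.
\end{lemma}
\begin{pf}
Given $\delta>0$, choose a point where the original $\hat v$ is less than $\delta$. Its rescaled position $(x_R,t_R)$ tends to the origin, and $\int\Gamma(x_R-y,t_R-t)\hat v(y,t)\,dy\le\delta$ for $t<t_R$. Hence $\hat v(\cdot,t)\to0$ in $L^1_{loc}$ for every $t<0$. Test the equation for $\hat v$ with $\zeta^2$ and with $\zeta^2\hat v$, where $\zeta$ is a cutoff function. This shows that $f$ and $|\nabla v|^2$ are locally bounded in $L^1$, and tend to zero in $L^1$ away from $t=0$. The remaining claims follow.
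\end{pf}

Mollifying $v$ in \eqref{weq}, we obtain in the sense of distributions
\begin{equation}\label{w2}
w_t-\Delta w+2\nabla\cdot(u\nabla v)+2v|D^2\ell|^2=2u\Delta v-uw.
\end{equation}
For $\kappa>0$ let $\Phi=u\ln(u/\kappa)-u+\kappa\ge0$. Adding the equation for $\Phi$ (given by Lemma \ref{ren} if $d=0$) to half of \eqref{w2} yields the local form of the entropy identity of \cite{DLM,W1}:
\begin{equation}\label{ent}
\Big(\Phi+\frac w2\Big)_t+\nabla\cdot\Big(u\ln\frac u\kappa\,\nabla v\Big)-\Delta\Big(d\Phi+\frac w2\Big)+d\frac{|\nabla u|^2}u+v|D^2\ell|^2+\frac{uw}2=0.
\end{equation}
Let $\varphi=\zeta^{12}$, where $0\le\zeta\le1$ is a cutoff function with spatial support in $B_1$. Integrate $\varphi w^2/v=\varphi|\nabla\ell|^2\nabla\ell\cdot\nabla v$ by parts and use
$$v|\nabla\ell|^3=(w^2/v)^{2/3}|\nabla v|^{1/3},\qquad w=(w^2/v)^{1/3}|\nabla v|^{2/3}.$$
Young's inequality then gives, for every $\delta>0$,
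\begin{equation}\label{har}
\int\varphi\frac{w^2}v\le C\int\varphi v|D^2\ell|^2+C\int_{B_1}|\nabla v|,\qquad\zeta^{10}w\le\delta\varphi\frac{w^2}v+C_\delta|\nabla v|.
\end{equation}

We begin with linear diffusion. Here we adapt the density normalization of Shi, Wang and Yang \cite{S1,S2} and use an iteration of Caffarelli--Kohn--Nirenberg type \cite{CKN}.

\begin{pf}[Proof of Proposition \ref{L} for $d=1$]
Let $P_r^-=B_r\times(-r^2,0)$, $p=1+\frac2N$, and
$$A(R)=\iint_{P_1^-}u_R,\qquad B(R)=\iint_{P_1^-}|\nabla v_R|,\qquad\kappa=A(R)+B(R).$$
We may assume $\kappa>0$. Take $\zeta=1$ on $P^-_{1/2}$, vanishing near the parabolic boundary of $P_1^-$, and set
$$X=\sup_t\int\varphi\Phi+\iint\varphi\Big(\frac{|\nabla u|^2}u+uw\Big).$$
The Sobolev inequality applied to $\sqrt{\varphi u}$ gives $\iint(\varphi u)^p\le C(X+\kappa)^p$. Test \eqref{ent} with $\varphi$. Using \eqref{har} and $\Phi+u\ln^2(u/\kappa)\le C(\kappa+\kappa^{-1/N}u^{1+1/N})$, we find
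$$X\le C\kappa+C\kappa^{-\frac1N}\iint\zeta^{10}u^{1+\frac1N}\le C\kappa+C\kappa^{\frac12-\frac1N}(X+\kappa)^{\frac12+\frac1N}.$$
Hence $X\le C\kappa$. On $P^-_{1/2}$ we therefore have $\|u\|_p\le C\kappa$, and
\begin{equation}\label{fl1}
\iint u|\nabla v|\le\Big(\iint u^p\iint u|\nabla v|^2\Big)^{\frac1{p+1}}B^{\frac1{N+1}}\le C\kappa B^{\frac1{N+1}}.
\end{equation}

By Lemma \ref{bd}, $B(R)\to0$. Splitting $P^-_{1/2}$ according to whether $v\ge V/2$ gives $A(R/2)\le C+o(1)A(R)$. Since $A(R)\le CR^2$, iteration shows that $A(R)$ is bounded for large $R$. So $u_R$ is bounded in $L^p(P^-_{1/2})$. As it tends to zero in measure, $A(R)\to0$.

On $P_{1/2}^-$, write $u$ and $\nabla v$ as sums of caloric functions and convolutions of $\nabla\Gamma$ with $-u\nabla v1_{P^-_{1/2}}$ and $-f1_{P^-_{1/2}}$, respectively. For $\theta<\frac14$, \eqref{fl1} gives
$$A(\theta R)\le C\theta^2A+C\theta^{-N}(A+B)B^{\frac1{N+1}},\qquad B(\theta R)\le C\theta B+C\theta^{-N-1}A.$$
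Fix $\theta$ small and let $J=A+\theta^{N+2}B$. Then $J(\theta R)\le\frac12J(R)$ whenever $J(R)$ is small enough. Since $J(R)\to0$ as $R\to\infty$, we conclude that $J\equiv0$.
\end{pf}

From now on $d=0$ and $N=3$. The difficulty is that dense clusters could store much entropy in places where $v$ is nearly zero. We exclude them by showing that they would emit too much mass. The tool is a Kruzhkov truncation \cite{K} at a variable level.

For $z=(x,t)$ let $P_r(z)=B_r(x)\times(t-r^2,t+r^2)$. Put $I=[-4,-3]$ and
$$E_1=\overline B_2\times[-5,-2],\qquad E_2=\overline B_3\times[-6,-\tfrac32],\qquad E_3=\overline B_4\times[-7,-\tfrac12].$$
Given small $\eta,\delta>0$, we call a Lipschitz function $\sigma:\R^4\to(0,\eta^2]$ \emph{admissible} if
\begin{itemize}
\item $\sigma=\eta^2$ outside $E_1$, $\ |\nabla\sigma|\le2\eta\sqrt\sigma$ and $|\sigma_t|\le\eta^2$;
\item for every $z\in E_2$, the mean of $\hat v$ over $P_{8\sqrt{\sigma(z)}}(z)$ is at most $\delta$.
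\end{itemize}

\begin{lemma}\label{flux}
One can fix $\eta\le\frac1{16}$ and $\delta\le V/2$, depending only on $V$, so that
$$\iint_{S\cap E_1}\frac f\sigma=o(1),\qquad S=\{u>e^{-v}/\sigma\},$$
uniformly over all admissible $\sigma$.
\end{lemma}
\begin{pf}
Let $k=1/\sigma$ and $\psi=ke^{-v}$. Then
$$\psi_t+\nabla\cdot(\psi\nabla v)=g:=\psi(f-|\nabla v|^2)+e^{-v}(k_t+\nabla v\cdot\nabla k).$$
Lemma \ref{ren}, applied to $(u-\psi)_+$, shows that $y=\min\{u,\psi\}$ satisfies $y_t+\nabla\cdot(y\nabla v)=g1_S$. Fix a smooth $0\le\phi\le1$, supported in $E_2$ and equal to $1$ near $E_1$. Where $\phi$ is not locally constant we have $y\le\min\{u,\eta^{-2}\}$. So Lemma \ref{bd} gives
\begin{equation}\label{up}
\iint_S\phi g=o(1).
\end{equation}

We now bound this integral from below. For small $\eta$, we have $\sigma=(1+O(\eta))\sigma(z)$ on $P_{8\sqrt{\sigma(z)}}(z)$. A Whitney covering therefore gives finitely many $z_i\in E_2$, with $r_i=\sqrt{\sigma(z_i)}$, such that the $P_{4r_i}(z_i)$ have bounded overlap and $\phi=\sum\phi_i$. Here $0\le\phi_i\in C_c^\infty(P_{r_i}(z_i))$ and $r_i|\nabla\phi_i|+r_i^2(|D^2\phi_i|+|\partial_t\phi_i|)\le C$. We claim that
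\begin{equation}\label{loc}
\iint_S\phi_ig\ge e^{-V}r_i^{-2}\iint_S\phi_if-C(\eta+\delta^{1/6})r_i^{-2}\iint_{S\cap P_{4r_i}(z_i)}f,
\end{equation}
with $C$ depending only on $V$.

By scaling, take $r_i=1$ and write $P_r=P_r(z_i)$. On $P_8$ we have $|k-1|+|\nabla k|+|k_t|\le C\eta$. Also $\iint_{P_4}f\le C\iint_{P_8}\hat v\le C\delta$. Let
$$M=\iint_{S\cap P_4}f,\qquad h=\Gamma*(f1_{S\cap P_4}).$$
Duhamel's formula gives $0\le h\le\hat v\le V$. Young's convolution inequality and the energy identity give
\begin{equation}\label{h}
\|h\|_{L^{3/2}(P_4)}\le CM,\qquad\iint_{P_4}|\nabla h|^2\le VM.
\end{equation}
The function $h_0=\hat v-h$ lies between $0$ and $\hat v$, and $(\partial_t-\Delta)h_0=f1_{S^c}\in[0,2V]$ in $P_4$. Thus $h_0$ and $f1_{S^c}$ have norm at most $C\delta^{1/6}$ in $L^6(P_4)$. Interior $W^{2,1}_6$ estimates yield $|h_0|+|\nabla h_0|\le C\delta^{1/6}$ on $P_1$.

On $S\cap P_1\cap\{h\le V/4\}$ we now have $v\ge V/2$ and $u\ge e^{-V}/2$, so $f\ge c>0$ there. Together with \eqref{h}, this gives $|S\cap P_1|\le CM$. Since $v=V-h-h_0$,
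$$g\ge e^{-V}e^h(f-|\nabla h|^2)-C(\eta+\delta^{1/6})(f+|\nabla h|^2+1)\quad\text{on }S\cap P_1.$$
The integral of the last bracket over $S\cap P_1$ is at most $CM$. For the main term we use the identity
$$e^h(f1_S-|\nabla h|^2)=f1_S+(\partial_t-\Delta)(e^h-1-h)\quad\text{in }P_4.$$
As $e^h-1-h\le Ch^{3/2}$, it implies
$$\iint_S\phi_ie^h(f-|\nabla h|^2)\ge\iint\phi_ie^h(f1_S-|\nabla h|^2)\ge\iint_S\phi_if-CM^{3/2}.$$
Since $M\le C\delta$, this proves \eqref{loc}.

Summing \eqref{loc} over $i$ and using $\sigma=\eta^2$ outside $E_1$, we obtain
$$\iint_S\phi g\ge\frac{e^{-V}}2\iint_S\frac{\phi f}\sigma-C(\eta+\delta^{1/6})\Big(\iint_S\frac{\phi f}\sigma+\eta^{-2}\iint_{E_3}f\Big).$$
Fix $\eta$ and $\delta$ small, and apply \eqref{up} and Lemma \ref{bd}.
\end{pf}

\begin{lemma}\label{good}
There is a set $G\subset I$ such that $|I\setminus G|=o(1)$, $v\ge V/2$ on $B_1\times G$, and $\int_G\int_{B_1}u^{3/2}=o(1)$.
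\end{lemma}
\begin{pf}
Call a pair $(z,r)\in E_2\times(0,1]$ \emph{bad} if $\iint_{P_r(z)}f\ge\theta r^{10/3}$. Suppose that $r\le\frac12$ and that no pair $(z,r')$ with $r\le r'\le1$ is bad. In $P_1(z)$, $\hat v$ is the sum of $\Gamma*(f1_{P_1(z)})$ and a caloric function between $0$ and $\hat v$. The latter is $o(1)$ on $P_{1/2}(z)$. Since $\Gamma(x,t)\le C(|x|+|t|^{1/2})^{-3}$, a dyadic decomposition bounds the mean of $\hat v$ over $P_r(z)$ by
$$o(1)+C\theta\sum_{2^jr\le1}(2^jr)^{1/3}.$$
We fix $\theta$ so that this is at most $\delta$ for large $R$.

Give each bad pair the weight $s=\Lambda r^{5/3}$, where $\Lambda\ge1$ is fixed below. The weights tend to zero uniformly as $R\to\infty$, because $\iint_{E_3}f\to0$. In particular we may assume $5s<\eta^2$. For fixed $R$ they are bounded away from zero, because $f$ is bounded. Let
$$\sigma_0(x,t)=\eta^2\big((|x|-1)_+^2+\operatorname{dist}(t,I)\big),$$
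and let $\mathcal B$ be the set of bad pairs with $s\ge\sigma_0(z)$. Writing $t_z$ for the time coordinate of $z$, define for $0<\lambda\le\eta^2$
$$\sigma_1(t)=\sup_{\mathcal B}(2s-\eta^2|t-t_z|)_+,\qquad\sigma^\lambda=\min\{\eta^2,\max\{\sigma_0,\sigma_1,\lambda\}\},$$
with $\sigma_1=0$ if $\mathcal B$ is empty.

Each $\sigma^\lambda$ is admissible. The first condition is clear. For the second, suppose that $(z,r)$ is bad and $r^2\ge\sigma^\lambda(z)$. Then $\eta^2>s\ge\sigma^\lambda(z)\ge\sigma_0(z)$. So $(z,r)\in\mathcal B$ and $\sigma^\lambda(z)\ge2s$, a contradiction. The mean value bound above therefore applies.

Next we estimate $|\{\sigma_1>0\}|$. Call a pair in $\mathcal B$ \emph{dominant} if $\sigma_1(t_z)\le4s$. If it is not dominant, there is another pair in $\mathcal B$ with $s'>2s$ and $|t_z-t_{z'}|<2s'/\eta^2$. Repeating this step, we reach a dominant pair after finitely many steps. Hence the intervals $\{|t-t_z|<4s/\eta^2\}$ of the dominant pairs cover $\{\sigma_1>0\}$. By Vitali's lemma, there are dominant pairs $(z_i,r_i)$ with disjoint intervals such that $|\{\sigma_1>0\}|\le C\sum s_i$.

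Take $\lambda$ smaller than all weights. The cylinders $P_i=P_{r_i}(z_i)$ are disjoint. Since $r_i^2\le s_i$, we have $s_i\le\sigma^\lambda\le5s_i$ on $P_i$, and in particular $P_i\subset E_1$. Let $S$ correspond to $\sigma^\lambda$. On $P_i\setminus S$ we have $u\le1/s_i$, so
$$\iint_{P_i\setminus S}f\le\frac{Cr_i^5}{s_i}\le\frac\theta2r_i^{10/3}$$
once $\Lambda$ is fixed large enough. Therefore
$$\iint_{P_i\cap S}\frac f{\sigma^\lambda}\ge\frac{\theta r_i^{10/3}}{10s_i}=\frac{\theta s_i}{10\Lambda^2}.$$
Lemma \ref{flux} now gives $\sum s_i=o(1)$.

Let $G=I\cap\{\sigma_1=0\}$. On $B_1\times G$ we have $\sigma^\lambda=\lambda$ for every $\lambda\le\eta^2$. Letting $\lambda\to0$ in the admissibility condition gives $\hat v\le\delta\le V/2$ there. Lemma \ref{flux} then yields
$$\sup_{k\ge\eta^{-2}}k\int_G\int_{B_1}u1_{\{u>k\}}=o(1).$$
Also $\int_G\int_{B_1}u\le C\iint_{E_3}f=o(1)$. The bound for $u^{3/2}$ follows from $u^{3/2}=\frac12\int_0^\infty k^{-1/2}u1_{\{u>k\}}\,dk$.
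\end{pf}

\begin{lemma}\label{diss}
Let $\mathcal D=u^2v+w^2/v$. Then $\int_{-7/2}^0\int_{B_{3/4}}\mathcal D=o(1)$.
\end{lemma}
\begin{pf}
By Lemmas \ref{bd} and \ref{good}, there is $t_1\in G\cap(-4,-\frac72)$ with $\int_{B_1}(u^{3/2}+w)(t_1)=o(1)$. Here and below, such times are chosen among the Lebesgue points of the integrals involved. As in Lions' effective viscous flux argument \cite{Li}, we use
$$(uv)_t+\nabla\cdot(uv\nabla v)+u^2v=uv\Delta\ell+(1+v)uw\le\tfrac12u^2v+\tfrac32v|D^2\ell|^2+(1+V)uw.$$
Add $\frac1{4(1+V)}$ times this inequality to \eqref{ent}, and test with $\varphi=\zeta(x)^{12}$, where $\zeta=1$ on $B_{3/4}$. The transport terms are at most $C_\kappa\zeta^{11}(1+u^{5/4})|\nabla v|$, and
$$\zeta^{10}u^{5/4}|\nabla v|=(\varphi u^2v)^{5/8}(\varphi w^2/v)^{5/24}|\nabla v|^{1/6}.$$
By Young's inequality and \eqref{har},
$$\int_{t_1}^0\!\int\varphi\mathcal D\le C\int_{B_1}(\Phi+w+u)(t_1)+C_\kappa\int_{t_1}^0\!\int_{B_1}|\nabla v|\le C\kappa+o(1).$$
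In the last step we used $\Phi\le\kappa+C_\kappa u^{3/2}$. Let $R\to\infty$ and then $\kappa\to0$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{L} for $d=0$]
By Lemmas \ref{good} and \ref{diss}, there are positive numbers $\eps_R\to0$ and times $t_2\in G\cap(-\frac72,-3)$ such that
$$\int_{B_{3/4}}(u^2+w^2)(t_2)+\int_{t_2}^0\!\int_{B_{3/4}}\mathcal D\le\eps_R.$$
The weak type estimate for the maximal function in the radial variable gives $\varrho\in(\frac14,\frac12)$ with
\begin{equation}\label{shell}
\int_{t_2}^0\!\int_{\varrho-s<|x|<\varrho}\mathcal D\le C\eps_Rs\qquad\text{for all }s>0.
\end{equation}
For $x\in B_\varrho$ let $r=r(x)=(\varrho-|x|)/2$. Let $\ze{}$ be a cutoff function supported in $B_r(x)$, with $\zeta=1$ on $B_{r/2}(x)$ and $|\nabla\zeta|\le C/r$. The function
$$Y(t)=\sup_{x\in B_\varrho}r\int\zeta^2w^2(t)$$
is continuous, since $w$ is. Each $B_r(x)$ is covered by a bounded number of balls $B_{r(y)/2}(y)$ with $r(y)$ comparable to $r$. Hence $\|w\|_{L^{3/2}(B_r(x))}\le CY^{1/2}$.

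Lemma \ref{ren} gives
$$(u^2e^v)_t+\nabla\cdot(u^2e^v\nabla v)=u^2e^v(|\nabla v|^2-uv).$$
Since $u^2|\nabla v|=(u^3v)^{1/2}(u^2v)^{1/4}(w^2/v)^{1/4}$, it follows that
$$\frac d{dt}\int\zeta^2u^2e^v+\frac12\int\zeta^2u^3v\le C\int\zeta^2u^2vw+\frac C{r^2}\int_{B_r(x)}\mathcal D.$$
Next test \eqref{w2} with $\zeta^2w$. Its right side equals $2uv\Delta\ell+uw$. We have $uw^2=(u^2vw)^{1/2}(w^3/v)^{1/2}$, and \eqref{el} gives $w^3/v\le2|\nabla w|^2+8wv|D^2\ell|^2$. So Young's inequality yields
$$\frac d{dt}\int\zeta^2w^2+c\int|\nabla(\zeta w)|^2\le C\int\zeta^2u^2vw+\frac C{r^2}\int_{B_r(x)}\mathcal D.$$
Finally, $Cu^2vw\le\frac14u^3v+C'w^3$, and the Sobolev inequality gives $\int\zeta^2w^3\le CY^{1/2}\int|\nabla(\zeta w)|^2$. Thus, as long as $Y$ stays below a fixed small constant,
$$\frac d{dt}\int\zeta^2(u^2e^v+w^2)\le\frac C{r^2}\int_{B_r(x)}\mathcal D.$$
Multiply by $r$, integrate from $t_2$, and use \eqref{shell} with $s=3r$. This gives $Y\le C\eps_R$. By continuity, the bound holds on all of $[t_2,0]$ for large $R$.

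Taking $x=0$ and returning to the original variables, we get $\int_{B_{R/16}}w^2(t)\le C\eps_R/R$ for $-3R^2\le t\le0$. Let $R\to\infty$.
\end{pf}

\section{Boundedness and Global Existence of Weak Solutions}
We replace $v$ by $\chi v$ and $v_0$ by $\chi v_0$. For $\eps\in(0,1)$ put
$$D(s)=m(s+\eps)^{m-1},\qquad a=\xi v/\chi-\rho,\qquad b=\mu(1-v/\chi),$$
and consider the approximate problems
\begin{equation}\label{E}\left\{\begin{aligned}
&u_t=\nabla\cdot(D(u)\nabla u-u\nabla v)+au,\qquad v_t=\Delta v+(b-u)v,\\
&\partial_\nu u=\partial_\nu v=0,\qquad u(0)=u_{0\eps},\qquad v(0)=v_{0\eps}=e^{\eps\Delta}v_0+\eps.
\end{aligned}\right.\end{equation}
Under $(H_1)$ we take $u_{0\eps}=e^{\eps\Delta}u_0$. Under $(H_2)$ we take $u_{0\eps}=(e^{\eps\Delta}u_0^m+\eps^m)^{1/m}-\eps$.

By the theory of triangular parabolic systems \cite{Am}, there is a classical solution, smooth for $t>0$, which exists as long as it remains bounded. We omit the index $\eps$. By comparison, $u\ge0$ and $0<v\le V:=\max\{\chi,\|v_0\|_\infty+1\}$. Moreover,
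\begin{equation}\label{mass}
\frac d{dt}\io\Big(u+\frac\xi\chi v\Big)+\rho\io u\le C.
\end{equation}
Thus $M(t):=1+\sup_{s\le t}\io u(s)$ grows at most linearly, and is bounded if $\rho>0$.

Throughout this section $N=3$ if $m<1$, and constants are independent of $\eps$. In Lemmas \ref{g1}--\ref{smooth} they depend on the data only through $V$.

\begin{lemma}\label{g1}
If $K\ge1$, $0<s\le1/K$ and $u\le2K$ on $\Omega\times[t-s,t]$, then $|\nabla v(t)|^2\le Cs^{-1}v(t)^{7/4}$.
\end{lemma}
\begin{pf}
Since $|b-u|\le CK$, comparison gives $e^{r\Delta}v(t-r)\le Cv(t)$ for $r\le s$. Apply Lemma \ref{heat} in Duhamel's formula, treating the positive and negative parts of $(b-u)v$ separately. This gives
$$|\nabla v(t)|\le C\Big(s^{-1/2}+K\int_0^sr^{-1/2}dr\Big)v(t)^{7/8}\le Cs^{-1/2}v(t)^{7/8}.$$
\end{pf}

\begin{lemma}\label{g2}
Let $m\le1$ and $\eta>0$. There is $\Lambda\ge1$ such that $w(t)\le\eta K$ whenever $K\ge\Lambda$, $t\ge\Lambda/K$ and $u\le2K$ on $\Omega\times[t-\Lambda/K,t]$.
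\end{lemma}
\begin{pf}
Otherwise there are counterexamples with $\Lambda=j\to\infty$, in which $\eps$ and the data may vary, and $w_j(x_j,t_j)>\eta K_j$. By Lemma \ref{g1}, $v_j(x_j,t_j)\ge c>0$. Hence $|\nabla v_j(x_j,t_j)|^2\ge c\eta K_j$. Define
$$(\tilde u_j,\tilde v_j)(y,s)=(K_j^{-1}u_j,v_j)(x_j+K_j^{-1/2}y,\ t_j+K_j^{-1}s),\qquad-j\le s\le0.$$
Along a subsequence, the rescaled domains converge to $\R^N$ or to a half-space, and $\tilde u_j$ converges weakly-$*$. By local $W^{2,1}_p$ estimates, $\tilde v_j$ and $\nabla\tilde v_j$ converge locally uniformly, up to the boundary and up to $s=0$.

The terms containing $a$ and $b$ are $O(K_j^{-1})$. If $m<1$, the diffusion term is the Laplacian of $K_j^{-1}(K_j\tilde u_j+\eps_j)^m$, and this function tends to zero uniformly. If $m=1$, the local energy estimate bounds $\nabla\tilde u_j$ in $L^2_{loc}$.

We can therefore pass to the limit in the weak formulations, with test functions that need not vanish on the boundary. After an even reflection in the half-space case, the limit is a bounded solution of \eqref{A}, with $d=0$ if $m<1$ and $d=1$ if $m=1$. Its second component has nonzero gradient at the origin. This contradicts Proposition \ref{L}.
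\end{pf}

We now construct functions $W$ and $\omega$ for Lemma \ref{DG}. They will satisfy
\begin{equation}\label{W}
\begin{gathered}
0\le W\le C_0,\qquad W\ge1\ \text{ where }u\ge K,\\
u\ge c_0K\ \text{ and }\ c_0\le\omega\le C_0\ \text{ where }W>\tfrac12.
\end{gathered}
\end{equation}

\begin{lemma}\label{sub1}
Let $m\le1$. There are $c_0,C_0,\Lambda_0>0$ with the following property. If $K\ge\Lambda_0$ and $u\le2K$ on $\Omega\times[t_1-\Lambda_0/K,t_2]$, then on $[t_1,t_2]$ there are $W,\omega$ satisfying \eqref{W} and
\begin{equation}\label{en2}
\frac d{dt}\io\omega(W-k)_+^2+c_0K^{m-1}\io|\nabla(W-k)_+|^2\le C_0|\{W(t)>k\}|
\end{equation}
for $k\in[\frac12,1]$. If $m<1$, the right side can be replaced by $0$.
\end{lemma}
\begin{pf}
By Lemma \ref{g2} we may assume $w\le\eta K$ on $[t_1,t_2]$, where $\eta$ is fixed below.

\emph{The case $m<1$.} Choose $s_0$, independent of $\eps$, with $D\le\frac12$ on $[s_0,\infty)$. Let
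$$\Theta(u)=\int_K^{\max\{u,s_0\}}\frac{1-D(s)}s\,ds,\qquad y=\Theta(u)+v,\qquad W=e^{\lambda y},\qquad\omega=\frac uK,$$
where $\lambda\ge1$. For large $K$, $W>\frac12$ implies $u\ge e^{-2V}K/4>s_0$, and \eqref{W} holds. On this set the terms containing $\Delta v$ cancel, leaving
$$y_t+\nabla v\cdot\nabla y-D\Delta y=(\Theta'D'-D\Theta'')|\nabla u|^2+|\nabla v|^2+(1-D)a+(b-u)v.$$
We have $|uD'|\le D$, $|\nabla u|\le2u(|\nabla y|+|\nabla v|)$ and $a\le Cv$. So the right side is at most $CD|\nabla y|^2+(Cw+C-u)v$.

For $F(y)=(e^{\lambda y}-k)_+^2$, integration by parts gives
\begin{align*}
\frac d{dt}\io uF={}&\io uF'(y_t+\nabla v\cdot\nabla y-D\Delta y)-\io uDF''|\nabla y|^2\\
&-\io F'(2D+uD')\nabla u\cdot\nabla y+\io auF.
\end{align*}
Since $F\le F'$, we obtain, with $C_1$ independent of $\lambda$,
$$\frac d{dt}\io uF+\io uD(F''-C_1F')|\nabla y|^2\le\io uvF'(Cw+C-u).$$
Now $F''=\lambda F'+2\lambda^2W^21_{\{W>k\}}$, so we take $\lambda\ge C_1$. For small $\eta$ and large $K$, the right side is nonpositive. This proves the claim for $m<1$.

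\emph{The case $m=1$.} Let
$$z=u+w,\qquad y=\ln(z/K)+Nv+\vartheta,\qquad W=e^{\lambda y},\qquad\omega=1,$$
with $\lambda\ge1$, and $W=0$ where $z=0$. For small $\eta$, \eqref{W} holds with $c_0$ independent of $\eta$ and $\lambda$. Since $\nabla b\cdot\nabla v\le0$, \eqref{weq} and \eqref{el} give
$$z_t-\Delta z\le-3\nabla z\cdot\nabla v+3\nabla w\cdot\nabla v-uv\Delta\ell-2v|D^2\ell|^2-2uw+Cz.$$
Here
$$3\nabla w\cdot\nabla v\le v|D^2\ell|^2+(3+9V)w^2,\qquad-uv\Delta\ell\le v|D^2\ell|^2+\tfrac N4u^2v.$$
For small $\eta$, it follows that $z_t-\Delta z\le-3\nabla z\cdot\nabla v+\frac N4u^2v+Cz$ on $\{W>\frac12\}$. On the same set,
$$y_t-\Delta y\le C_1|\nabla y|^2+(Cw-u)v+C\le C_1|\nabla y|^2+C.$$
Also $\partial_\nu y\le2\kappa_\Omega+\partial_\nu\vartheta\le0$. With $\lambda\ge C_1$ we get $W_t-\Delta W\le CW$ and $\partial_\nu W\le0$ there. Testing with $(W-k)_+$ gives \eqref{en2}.
\end{pf}

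\begin{lemma}\label{sub2}
Let $m>1$, let $K$ be large and $0<\tau\le K^{1-m}$. Suppose that $u\le2K$ on $\Omega\times[t_0-3\tau,t_0]$. Then $W=u/K$ and $\omega=1$ satisfy \eqref{W} and \eqref{en} on $[t_0-\tau,t_0]$, with $d=K^{m-1}$ and with $c_0,C_0$ independent of $K$ and $\tau$.
\end{lemma}
\begin{pf}
Testing the first equation with $(W-k)_+$ bounds the left side of \eqref{en} by $C\int_{\{W>k\}}(1+K^{1-m}|\nabla v|^2)$. So it suffices to prove
\begin{equation}\label{goal}
\tau K^{1-m}|\nabla v|^2\le C\qquad\text{where }u>K/2\text{ and }t\in[t_0-\tau,t_0].
\end{equation}
By Lemma \ref{g1}, $|\nabla v|^2\le C(K+\tau^{-1})v^{7/4}$ on $[t_0-2\tau,t_0]$. This gives \eqref{goal} if $\tau\le\tau_1:=K^{(m-3)/2}$.

Suppose that $\tau>\tau_1$. Then $m<\frac53$, $\tau^{-1}<K$, and $r:=(K^{m-1}\tau_1)^{1/2}\le1$. Fix a point $(x_1,t_1)$ as in \eqref{goal}. The function
$$U(y,s)=K^{-1}(u+\eps)(x_1+ry,t_1+\tau_1s),\qquad-1\le s\le0,$$
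solves $U_s=\nabla\cdot(mU^{m-1}\nabla U-H)+g$ with zero boundary flux. Here $|g|\le C$ and $|H|\le CK^{1/2}\tau_1r^{-1}U\le CU$. By Lemma \ref{hol}, there is a fixed $\theta>0$ such that
$$u\ge K/4\quad\text{on }(\Omega\cap B_{\theta r}(x_1))\times[t_1-\theta\tau_1,t_1].$$
For large $K$ we have $v_t-\Delta v+\frac K8v\le CK1_{\{u<K/4\}}$. Duhamel's formula and the Gaussian bound give
$$v(x_1,t_1)\le Ce^{-cK\tau_1}+Ce^{-cr^2/\tau_1}\le C\exp(-cK^{(m-1)/2}).$$
Hence $|\nabla v(x_1,t_1)|\le C$, which proves \eqref{goal}.
\end{pf}

These lemmas yield the smoothing estimate in terms of the mass.

\begin{lemma}\label{smooth}
If $\gamma>0$, the solution of \eqref{E} is global, and
$$\|u(t)\|_\infty\le CM(t)+C\Big(\frac{M(t)^{2/N}}{\min\{t,1\}}\Big)^{1/\gamma}\qquad\text{for }t>0.$$
\end{lemma}
\begin{pf}
Fix $T$ in the interval of existence and put $M=M(T)$. Let
$$\Psi(t)=M+\big(M^{2/N}/\min\{t,1\}\big)^{1/\gamma},\qquad Z=\max_{0<t\le T}\|u(t)\|_\infty/\Psi(t).$$
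We must bound $Z$. Let the maximum be attained at $t_0$, and let $K=\|u(t_0)\|_\infty\ge Z$. There is $\theta=\theta(\gamma)\in(0,1)$ such that $\Psi\le2\Psi(t_0)$, and hence $u\le2K$, on $[t_0-\theta\min\{t_0,1\},t_0]$.

With a constant $L\ge1$ to be chosen, set $d=K^{m-1}$ and $\tau=LM^{2/N}K^{-\gamma}$. Then
$$d\tau=L(M/K)^{2/N}\le LZ^{-2/N},\qquad\tau\le LZ^{-\gamma}\min\{t_0,1\}.$$
If $m\le1$, also $K\tau\ge K^{1/3}$. Hence, if $Z$ is large in terms of $L$, Lemma \ref{sub1} or Lemma \ref{sub2} gives \eqref{W} and \eqref{en} on $[t_0-\tau,t_0]$, with $c_0,C_0$ independent of $L$. Moreover,
$$|\{W(t)>\tfrac12\}|\le\frac M{c_0K}=c_0^{-1}L^{-N/2}(d\tau)^{N/2}.$$
Fix $L$ so large that Lemma \ref{DG} applies. It gives $W(t_0)\le\frac34$, whereas $W\ge1$ at a maximum point of $u(t_0)$. This contradiction shows that $Z\le C$.
\end{pf}

Next we remove the dependence on time. This step covers case (iii).

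\begin{lemma}\label{unif}
\begin{itemize}
\item[(a)] Let $0<m<1$. If $u\le K_1$ on $\Omega\times[t_1/2,t_1]$, then the solution is global and $u\le C(K_1,t_1)$ for $t\ge t_1$.
\item[(b)] If $m\ge1$, then $\sup_{t>0}M(t)\le C$, where $C$ depends on the data only through $V$ and an upper bound for $M(0)$.
\end{itemize}
\end{lemma}
\begin{pf}
(a) Take $K>\max\{K_1,K_1/c_0,\Lambda_0,2\Lambda_0/t_1\}$. By Lemma \ref{sub1}, $\io\omega(W-\frac12)_+^2$ vanishes at $t_1$ and is nonincreasing as long as $u\le2K$. By \eqref{W}, $u<K$ during this time. So $u<K$ for all $t\ge t_1$.

(b) By \eqref{mass}, we may assume $\rho=0$. Then $\io u$ is nondecreasing, and it increases by at most $C$ on each unit time interval.

Let $t\ge2$, and suppose that $M(t)$ is large. Since $2/(N\gamma)\le1$, Lemma \ref{smooth} gives $u\le K:=C_1M(t)$ on $[t-1,t]$, with $C_1\ge1$. On this interval $\io u\ge M(t)/2$. So $u\ge cK$ on a set of measure at least $c$ at each time. Let
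$$g=\ln\frac K{\max\{u,1\}}\ge0,\qquad Y=\io\big(g+(1-u)_+\big).$$
The integrand of $Y$ is a convex decreasing $C^{1,1}$ function of $u$. As $a\ge0$, and $D(u)\ge1$ for $u\ge1$,
$$Y'+\frac12\io|\nabla g|^2\le\frac12\io|\nabla v|^2.$$
Since $g\le C$ on a set of measure at least $c$, Poincar\'e's inequality gives $Y\le C+C\|\nabla g\|_2$. Thus $Y'+cY^2\le C+\frac12\io|\nabla v|^2$. Testing the second equation with $v$ gives $\int_{t-1}^t\io|\nabla v|^2\le C$. ODE comparison now yields $Y(t)\le C$, whatever the value of $Y(t-1)$. Therefore
$$|\{u(t)\le\mu+1\}|\le\frac C{\ln(M(t)/(\mu+1))}.$$

On the other hand, the Sobolev inequality gives
$$\frac d{dt}\io v^2+2\|v\|_{H^1}^2\le2(\mu+1)\int_{\{u\le\mu+1\}}v^2\le C|\{u\le\mu+1\}|^{2/N}\|v\|_{H^1}^2.$$
So there is $M_*$ such that $\frac d{dt}\io v^2\le-\io v^2$ whenever $t\ge2$ and $M(t)\ge M_*$. If there is no such time, we are done. Otherwise let $t_*$ be the first one. Then $M(t_*)\le\max\{M_*,M(2)\}$, and $\|v\|_2$ decays exponentially after $t_*$. Integrating both equations gives
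$$M(t)-M(t_*)=\frac\xi\chi\int_{t_*}^t\!\io uv\le C\io v(t_*)+C\int_{t_*}^\infty\!\io v\le C.$$
\end{pf}

Under the assumptions of Theorem \ref{T1}, Lemmas \ref{smooth}, \ref{unif} and \ref{g1} give \eqref{sm} uniformly in $\eps$. If $\gamma\le\frac12$, the resulting bound for $|\nabla v|$ is not integrable at $t=0$. To recover the initial measure, we estimate the taxis flux directly.

\begin{lemma}\label{trace}
Under the assumptions of Theorem \ref{T1}, $\int_0^t\io u|\nabla v|\le Ct^{1/6}$ for $t\le1$.
\end{lemma}
\begin{pf}
We may assume $u_0\ne0$, so that $u>0$. For $\tau\le\frac12$ let
$$\tilde v=\tau+e^{t\Delta}v_{0\eps},\qquad B=\nabla\ln\tilde v,\qquad q=\nabla\ell-B,\qquad J=v|q|^2.$$
For $t\le1$ we have $v\le C\tilde v$, and hence $|v\ln(v/\tilde v)|\le C$. Therefore
$$\frac d{dt}\io\Big(v\ln\frac v{\tilde v}-v+\tilde v\Big)+\io J=\io(b-u)v\ln\frac v{\tilde v}\le C.$$
The differentiated integral is nonnegative and initially at most $\tau|\Omega|$. Thus
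\begin{equation}\label{J}
\int_0^{2\tau}\!\io J\le C\tau.
\end{equation}
On $[\tau/2,2\tau]$, Lemma \ref{heat} and $\tilde v\ge\tau$ give
$$|B|^2+|\nabla B|\le C\tau^{-5/3},\qquad v|B|\le C\tau^{-1/2}.$$

Let $\omega=e^{-\vartheta}$. Since $\partial_\nu J\le2\kappa_\Omega J$ and $\partial_\nu\omega\ge2\kappa_\Omega\omega$, we have $\io\omega\Delta J\le C\io J$. Also $vq=\nabla v-vB$ and $vq\cdot\nabla b\le Cv^2|B|^2$. Lemma \ref{id} with $F=u-b$ therefore gives
$$\frac12\frac d{dt}\io\omega J+\frac12\io\omega uJ\le-\io\omega\nabla u\cdot\nabla v-\io u\nabla\cdot(\omega vB)+C\tau^{-5/3}\Big(1+\io J\Big).$$
Here $|\nabla\cdot(\omega vB)|\le\frac18\omega J+C\tau^{-5/3}$. The first equation and Young's inequality give
$$\frac d{dt}\io\omega u\ln u\le\io\omega\nabla u\cdot\nabla v+\frac18\io\omega uJ+C\io u\big(D(u)+\tau^{-1/2}\big)(1+\ln^2u).$$
By \eqref{sm}, the mass bound and $(m-1)/\gamma<1$, the last integral is at most $C\tau^{-5/3}$. Adding the two inequalities, we obtain
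$$\frac d{dt}\io\omega\Big(u\ln u+\frac J2\Big)+\frac14\io\omega uJ\le C\tau^{-5/3}\Big(1+\io J\Big).$$

By \eqref{J}, there is a time in $(\tau/2,\tau)$ at which $\io J\le C$. At that time $\io u|\ln u|\le C\ln(1/\tau)$. Integrating from there and using \eqref{J} again gives $\int_\tau^{2\tau}\io uJ\le C\tau^{-2/3}$. Consequently
$$\int_\tau^{2\tau}\!\io u|\nabla v|\le C\tau^{1/2}\Big(\int_\tau^{2\tau}\!\io uJ\Big)^{1/2}+C\tau^{1/2}\le C\tau^{1/6}.$$
Summation over $\tau=2^{-j}t$, $j\ge1$, completes the proof.
\end{pf}

\begin{pf}[Proof of Theorems \ref{T1} and \ref{T2}]
Consider Theorem \ref{T1} first. The approximate solutions satisfy \eqref{sm}. Away from $t=0$, maximal regularity bounds $v$ in $W^{2,1}_p(Q_1(t))$, uniformly in $t$ and $\eps$.

Put $A=(u+\eps)^m$. Test the first equation with $u$ and with $A$, using $\io u\nabla u\cdot\nabla v=-\frac12\io u^2\Delta v$. This bounds $\iint_{Q_1(t)}(D|\nabla u|^2+|\nabla A|^2)$ in the same range of $t$. Testing with $A_t$, and noting that $Du^2$ is bounded, gives
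$$\frac d{dt}\io|\nabla A|^2+\io Du_t^2\le C\io\big(D|\nabla u|^2+|\Delta v|^2+1\big).$$
The uniform Gronwall lemma yields \eqref{reg}, with $u+\eps$ in place of $u$.

Along a sequence $\eps\to0$, therefore, $u_\eps$ converges almost everywhere, $\nabla(u_\eps+\eps)^m$ converges weakly in $L^2_{loc}$, and $v_\eps$, $\nabla v_\eps$ converge locally uniformly in $\overline\Omega\times(0,\infty)$. After undoing the normalization of $v$, the limit satisfies \eqref{sm}, \eqref{reg} and the integral identities of Definition \ref{D}.

It remains to check the initial conditions. Let $\varphi\in C^2(\overline\Omega)$ with $\partial_\nu\varphi=0$, and let $t\le1$. By \eqref{sm} and Lemma \ref{trace}, there is $\beta>0$ such that
$$\Big|\io(u_\eps(t)-u_{0\eps})\varphi\Big|\le C_\varphi\int_0^t\!\io\big(1+u_\eps+u_\eps^m+u_\eps|\nabla v_\eps|\big)\le C_\varphi t^\beta.$$
Such functions $\varphi$ are dense in $C(\overline\Omega)$, and the masses are bounded. Hence $u(t)\to u_0$ as measures. Duhamel's formula gives $\|v_\eps(t)-e^{t\Delta}v_{0\eps}\|_1\le Ct$, so $v(t)\to v_0$ in $L^1$. This proves Theorem \ref{T1}.

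Now assume $(H_2)$. Let $K=2(1+\sup_\eps\|u_{0\eps}\|_\infty)$ and $W=u/K$. As long as $u\le K$ and $t\le1$, the function $\nabla v$ is bounded, and $D\ge c>0$ on $\{W>\frac12\}$. So \eqref{en} holds with $\omega=d=\tau=1$, if we extend $W$ to negative times by $W(0)<\frac12$. The set $\{W>\frac12\}$ up to time $t$ has measure at most $|\Omega|t$. Lemma \ref{DG} and a continuity argument give $t_1>0$, independent of $\eps$, such that $u\le K$ on $[0,t_1]$.

For $t\ge t_1$, $u$ is uniformly bounded by Lemma \ref{unif}(a) if $m<1$, and by Lemmas \ref{smooth} and \ref{unif}(b) if $m\ge1$. The initial values of $A$ are bounded in $H^1$. Those of $v$ are bounded in $W^{2,p}$ and satisfy the boundary condition. So the estimates above hold up to $t=0$, and the same passage to the limit proves Theorem \ref{T2}.
\end{pf}

\section{Optimality of the Exponents}
When $v_0=0$, the problem reduces to a pure diffusion equation. We include the classical local mass argument, which goes back to \cite{BF,HP}.

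\begin{pf}[Proof of Theorem \ref{T3}]
Since $\frac d{dt}\io v\le\mu\io v$, every weak solution has $v\equiv0$, and hence $\io u(t)=1$. Let $B_r\subset\Omega$ be centered at the Dirac mass. Testing with a cutoff function gives
$$\int_{B_r}u(t)\ge1-Cr^{-2}\int_0^t\!\int_{B_r}u^m.$$

If $m\le1$, H\"older's inequality shows that the right side is at least $1-Ctr^{-N\gamma}$. For $\gamma\le0$ and small fixed $t$, letting $r\to0$ contradicts $u(t)\in L^1$. If $m>1$, \eqref{sm} shows that the right side is at least $1-Cr^{-2}t^{2/(N\gamma)}$ for $t\le1$.

When $\gamma>0$, in either case we choose $r=C_1t^{1/(N\gamma)}$ with $C_1$ large. Then $\int_{B_r}u(t)\ge\frac12$, and so $\|u(t)\|_\infty\ge ct^{-1/\gamma}$.
\end{pf}

\end{document}
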